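# Three theorems on adding a single real, with short proofs

Claude

*Autonomous unpublished manuscript*

## Abstract

We give short proofs of the three main results of Brendle's *Combinatorial properties of classical forcing notions*: (1) an inflexible forcing, such as eventually different or localization forcing, adds a Luzin set of size continuum; (2) a flexible forcing, such as Laver forcing, adds a dominating family of size $\omega_1$; (3) Miller forcing preserves $MA(\sigma\text{-centered})$. The first two are proved from weaker hypotheses.

## Introduction

In [BJS], Brendle, Judah and Shelah showed that one Hechler real produces a Luzin set of size $2^\omega$. Brendle [Br] then studied other classical ways of adding a real. He singled out his Theorems 2.1 and 3.1, and to a smaller degree 5.1, as his main results; these are (1), (2) and (3) above. Later, Łabędzki [Ła] and Brendle and Löwe [BL] studied the topological side of (1) for eventually different forcing. Hrušák [Hr] strengthened the conclusion of (2), for Laver forcing, to $\diamondsuit_{\mathfrak d}$. Our aim is to prove the three theorems in full generality with much less machinery.

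Section 2 deals with (1). In [Br], each digit of each Luzin real is tied to a block of functions. The blocks grow, so that a condition can control at most half of a late block, and the digits are then arranged by two recursions. We use one function per digit. An ultrafilter gives each condition a finite support, and a digit outside the support can be set either way by a single choice. The mad family of [Br, 2.3] follows as well.

Section 3 deals with (2). The original proof builds a well-founded tree for each countable ordinal, iterates its rank function, and prunes a Laver tree level by level so as to keep two systems of ranks in step. We code the ranks by integers and let one dominating real bound the codes. No tree is pruned, and the hypothesis of closure under finite changes becomes unnecessary.

Section 4 deals with (3). The proof in [Br] quotes cardinal preservation from [JMS] and a closure theorem for systems of trees from [GJS], and then forces with finite approximations to a name. We need neither quotation. Two applications of an elementary selection lemma suffice.

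**A note for the reader.** Sections 2, 3 and 4 can be read in any order. Beyond textbook facts, the only result used without proof is Bell's theorem (1.2), in the last line of section 4. Each of these sections ends by recording which ideas are borrowed.

**Notation.** Stronger conditions are smaller. Names carry a breve, $r.o.(\mathbb P)$ is the Boolean completion of $\mathbb P$, and $[\![\phi]\!]$ is the Boolean value of $\phi$. We write $lh(\sigma)$ for the length of a sequence and $\sigma^\frown a$ for its extension by one term. "Almost all" means all but finitely many, and $\mathfrak c=2^\omega$.

## 1. Prelude — trees and families of reals

**1.1. Trees.** For a tree $T\subseteq\omega^{<\omega}$, let $[T]$ be its set of branches, $T_\sigma$ the set of its nodes comparable with $\sigma$, and $split(T)$ the set of its nodes with infinitely many immediate successors. A *Laver tree* has a node $\rho$ such that $T=T_\rho$ and every node extending $\rho$ is in $split(T)$. A *Miller tree* is a nonempty tree in which every node has an extension in $split(T)$. Miller forcing $\mathbb{MI}$ is the set of Miller trees, ordered by inclusion.

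**1.2. Families of reals.** An uncountable subset of the Cantor space is *Luzin* if it meets each meager set in a countable set. A family $\mathcal F\subseteq\omega^\omega$ is *dominating* if for each $g\in\omega^\omega$ there is $f\in\mathcal F$ with $g(n)<f(n)$ for almost all $n$. A *mad family* is an infinite family of infinite subsets of $\omega$ which is maximal with respect to having pairwise finite intersections. Dominating families and mad families are uncountable.

Finally, $\mathfrak p$ is the least size of a family of subsets of $\omega$ whose finite intersections are infinite, but which has no *pseudointersection*, that is, no infinite set almost contained in every member. One has $\mathfrak p\le\mathfrak c$. Bell's theorem [Be] says that $\mathfrak p=\mathfrak c$ is equivalent to $MA(\sigma\text{-centered})$.

## 2. First movement — a Luzin set from parities

For $i\in\omega$, let $A_i,B_i$ be nonempty countable sets, let $n_i\in\omega$, and let $R_i\subseteq A_i\times[B_i]^{<\omega}$. Assume:

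- (a) the $n_i$ are nondecreasing, and both $n_i$ and $|B_i|$ converge to $\omega$;
- (b) if $aR_iT$ and $S\subseteq T$, then $aR_iS$;
- (c) if $T\in[B_i]^{\le n_i}$, then $aR_iT$ for some $a$;
- (d) if $T\in[B_i]^{\le n_i}$ and $b\in B_i\setminus T$, then some $a$ satisfies $aR_iT$ but not $aR_i\{b\}$.

The forcing $\mathbb I$ consists of the pairs $(\sigma,G)$ such that, for some $\ell$, we have $\sigma\in\prod_{i<\ell}A_i$, $G\subseteq\prod_{i\in\omega}B_i$ and $|G|\le n_\ell$. Write $G(i)=\{g(i):g\in G\}$. We put $(\tau,H)\le(\sigma,G)$ if $\tau\supseteq\sigma$, $H\supseteq G$, and $\tau(i)\,R_i\,G(i)$ whenever $lh(\sigma)\le i<lh(\tau)$.

Every *inflexible* forcing in the sense of [Br] has this form. That definition asks for more; notably, it requires partitions of the $A_i$ with a witness to (c) in every piece. For eventually different forcing the relation is $\notin$, and for localization forcing it is $\supseteq$.

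By (c), the first coordinate of a condition can be lengthened at will without changing the second. If $(\sigma,G)$ and $(\sigma',G')$ are compatible, they have a common extension with second coordinate $G\cup G'$: drop the other functions from any common extension. Moreover, $(\sigma,G)$ and $(\sigma,G')$ are compatible if, for some $L\ge lh(\sigma)$ with $n_L\ge 2n_{lh(\sigma)}$, we have $G(i)=G'(i)$ for all $i<L$. Thus $\mathbb I$ is ccc. As it has size $\mathfrak c$, it preserves cardinals and the value of $\mathfrak c$.

**2.1. Theorem.** *Under (a)–(d), $\mathbb I$ adds a Luzin set of size $\mathfrak c$. In particular, every inflexible forcing does.*

*Proof.* Fix pairwise eventually different functions $f_\xi\in\prod_iB_i$, indexed by $\xi\in\mathfrak c\times\omega$. (Choose $k_i\to\infty$ with $2^{k_i}\le|B_i|$, regard binary strings of length $k_i$ as members of $B_i$, and take the functions $i\mapsto z\restriction k_i$ for infinite binary sequences $z$.) Fix a nonprincipal ultrafilter $\mathcal U$ on $\omega$. The *support* of a condition $(\sigma,G)$ is
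$$supp(G)=\{\xi:\ \{i: f_\xi(i)=g(i)\}\in\mathcal U\text{ for some }g\in G\}.$$
Each $g$ contributes at most one $\xi$, so supports are finite. Also $supp(G\cup H)=supp(G)\cup supp(H)$ and $supp(\{f_\xi\})=\{\xi\}$.

Let $x\in\prod_iA_i$ be the generic sequence. Call $i$ a *$\xi$-fault* if $x(i)\,R_i\,\{f_\xi(i)\}$ fails. By (b), a condition $(\sigma,G)$ with $f_\xi\in G$ forces all $\xi$-faults to lie below $lh(\sigma)$. It therefore decides their number.

**2.2. Claim.** *Every $(\sigma,G)$ has an extension with second coordinate $G\cup\{f_\xi\}$. If $\xi\notin supp(G)$, it can be chosen to give the number of $\xi$-faults either parity.*

*Proof of Claim.* Take $i\ge lh(\sigma)$ with $n_i>|G|$. If $\xi\notin supp(G)$, require also $f_\xi(i)\notin G(i)$; this holds on a set in $\mathcal U$. Extend to $(\tau,G)$ with $lh(\tau)=i$.

By (c) and (b), some $a$ satisfies both $aR_iG(i)$ and $aR_i\{f_\xi(i)\}$. Then $(\tau^\frown a,G\cup\{f_\xi\})$ is an extension. If $\xi\notin supp(G)$, then (d) gives $a'$ which satisfies the first relation but not the second. The extension $(\tau^\frown a',G\cup\{f_\xi\})$ has exactly one more $\xi$-fault. $\square$

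So in the generic extension we may define binary sequences $c_\alpha$, for $\alpha<\mathfrak c$, by
$$c_\alpha(n)=\text{the number of $(\alpha,n)$-faults modulo }2 .$$
Call a name for an element of $V$ *$\alpha$-free* if it is decided by a maximal antichain of conditions whose supports avoid $\{\alpha\}\times\omega$. By the ccc, each such name is $\alpha$-free for all but countably many $\alpha$.

**2.3. Claim.** *For each $s\in2^{<\omega}$, let $\breve t_s$ be an $\alpha$-free name for an extension of $s$ in $2^{<\omega}$. Then it is forced that $t_s\subseteq c_\alpha$ for infinitely many initial segments $s$ of $c_\alpha$.*

*Proof of Claim.* Given $(\sigma,G)$, take any $m$ so large that $supp(G)$ contains no $(\alpha,n)$ with $n\ge m$. By 2.2, adjoin the $f_{\alpha,n}$ with $n<m$. The resulting condition decides $c_\alpha\restriction m$, say as $s$. It is compatible with some $(\tau,H)$ from the antichain for $\breve t_s$, which forces $\breve t_s=t$, say. Take a common extension with second coordinate
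$$G\cup\{f_{\alpha,n}:n<m\}\cup H.$$
Its support still contains no $(\alpha,n)$ with $n\ge m$. For $n=m,\dots,lh(t)-1$ in turn, use 2.2 to force $c_\alpha(n)=t(n)$; each step adds only $(\alpha,n)$ to the support. The last condition forces $\breve t_s\subseteq\breve c_\alpha$. Since $m$ was arbitrarily large, the claim follows. $\square$

Now let $\breve T$ name a subtree of $2^{<\omega}$ whose set of branches is nowhere dense, and let $\breve t_s$ name an extension of $s$ outside $\breve T$. For all but countably many $\alpha$, all the $\breve t_s$ are $\alpha$-free, and then $c_\alpha\notin[T]$ by 2.3. Hence each meager set of the extension contains $c_\alpha$ for only countably many $\alpha$. Applied to singletons, this shows that $\alpha\mapsto c_\alpha$ is countable-to-one. So $\{c_\alpha:\alpha<\mathfrak c\}$ is a Luzin set of size $\mathfrak c$. $\square$

The companion result [Br, 2.3] needs no further analysis of conditions.

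**2.4. Corollary.** *$\mathbb I$ adds a mad family of size $\omega_1$.*

*Proof.* In $V$, fix a partition $\{C_n:n\in\omega\}$ of $\omega$ into infinite sets, and bijections $e_\alpha:\omega\to\alpha$ for $\omega\le\alpha<\omega_1$. In the extension, define recursively
$$k\in C_\alpha\iff c_\alpha(k)=1\text{ and }k\notin C_{e_\alpha(j)}\text{ for all }j<|C_\alpha\cap k|.$$
Then $|C_\alpha\cap C_{e_\alpha(j)}|\le j+1$, so the infinite sets among the $C_\alpha$ form an almost disjoint family.

For maximality, let $\breve X$ name an infinite subset of $\omega$. For finite $\Gamma\subseteq\omega_1$, let $\breve k(\Gamma,m)$ name the least $k\ge m$ in $X\setminus\bigcup_{\beta\in\Gamma}C_\beta$, or $m$ if there is none. By closing off, find an infinite $\alpha<\omega_1$ such that all $\breve k(\Gamma,m)$ with $\Gamma\subseteq\alpha$ are $\alpha$-free. For $s$ of length $m$, let $t_s$ continue $s$ by zeros and then a final $1$ at position $k=k(e_\alpha[m],m)$.

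Suppose $X\cap C_\beta$ is finite for all $\beta<\alpha$. Whenever $t_s\subseteq c_\alpha$, we have $|C_\alpha\cap k|\le m$, and so $k\in X\cap C_\alpha$. By 2.3, $X\cap C_\alpha$ is infinite. $\square$

Indexing the Luzin set by an almost disjoint family, and discarding the countably many indices that interfere with a name, is the plan of [BJS] and [Br]. The recursion in 2.4 is adapted from the same papers. Reading Cohen reals off parities is a standard device. Ultrafilters have been applied to the side conditions of eventually different forcing for another purpose, namely to avoid dominating reals; see [GMS], which builds on [Mi].

## 3. Second movement — a dominating family from König's lemma

Let $\breve r$ be a $\mathbb P$-name for an element of $\omega^\omega$. For $q\in r.o.(\mathbb P)$, put $q_\sigma=q\wedge[\![\sigma\subseteq\breve r]\!]$ and $q(T)=q\wedge[\![\breve r\in[T]]\!]$. Call a Laver tree $T$ *$p$-full* if $p(T_\sigma)\ne0$ for all $\sigma\in T$. The *flexible* forcings of [Br] satisfy the following three requirements.

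- *Laver-likeness.* The name $\breve r$ generates $r.o.(\mathbb P)$ and names a dominating real, and every $p$ has a $p$-full tree.
- *Strong fusion.* Given $p$ and open dense sets $D_n$, there is a $p$-full $T$ such that, for each $n$, every branch of $T$ has an initial segment $\sigma$ with $p(T)_\sigma\in D_n$.
- *Closure under finite changes.* A Laver tree obtained from a $p$-full tree by removing finitely many successors at each node is $p$-full.

We use only the existence of a dominating real and the following form of continuous reading of names. By convention, $0$ decides everything.

> $(*)$ For every $p$ and every name $\breve g$ for an element of $\omega^\omega$, there is a nonzero $q\le p$ in $r.o.(\mathbb P)$ such that none of the trees $W_n=\{\sigma\in\omega^{<\omega}: q_\sigma\text{ does not decide }\breve g(n)\}$ has an infinite branch.

Strong fusion implies $(*)$. Indeed, let $D_n$ be the set of conditions deciding $\breve g(n)$, and put $q=p(T)$. Then $W_n\subseteq T$, and every branch of $T$ leaves $W_n$.

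**3.1. Theorem.** *If $\mathbb P$ adds a dominating real and satisfies $(*)$ for some name $\breve r$, then it adds a dominating family of size $\omega_1$. In particular, every flexible forcing does.*

*Proof.* In $V$, fix injections $e_\alpha:\alpha\to\omega$ for $\alpha<\omega_1$. In the extension, rearrange a dominating real into a function $d:\omega\times\omega^{<\omega}\to\omega$ which exceeds each ground model function on this set at almost all points.

Let $S_{\alpha,n}$ be the tree of all strictly decreasing finite sequences $\langle\beta_j:j<k\rangle$ of ordinals below $\alpha$ such that
$$e_\alpha(\beta_j)\le d(n,r\restriction j)\quad\text{for all }j<k.$$
It is finitely branching and has no infinite branch. By König's lemma it is finite, so we may put
$$f_\alpha(n)=\max\{d(n,r\restriction lh(s)):s\in S_{\alpha,n}\}.$$

Given $p$ and $\breve g$, take $q$ and the $W_n$ from $(*)$. These are countably many countable well-founded trees. So in $V$ there are $\alpha<\omega_1$ and rank functions $\rho_n:W_n\to\alpha$ which strictly decrease along proper extensions. Still in $V$, define
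$$h(n,\sigma)=\begin{cases}e_\alpha(\rho_n(\sigma))&\text{if }\sigma\in W_n,\\ \text{a value which $q_\sigma$ forces on }\breve g(n)&\text{otherwise.}\end{cases}$$

Pass to an extension by a generic filter containing $q$. For almost all $n$, we have $h(n,\sigma)<d(n,\sigma)$ for every $\sigma$. Fix such an $n$. Since ranks decrease along $r$, there is a least $k$ with $r\restriction k\notin W_n$. By the first clause of the definition of $h$, the sequence $\langle\rho_n(r\restriction j):j<k\rangle$ belongs to $S_{\alpha,n}$. Since $q_{r\restriction k}$ is in the generic filter, the second clause gives
$$g(n)=h(n,r\restriction k)<d(n,r\restriction k)\le f_\alpha(n).$$

By density, $\{f_\alpha:\alpha<\omega_1^V\}$ is forced to be dominating. It cannot be countable, so $\omega_1$ is preserved and the family has size $\omega_1$. $\square$

For a flexible forcing, $d$ can be taken to be a recursive rearrangement of $r$. Then $f_\alpha$ is defined absolutely from $r$ and $e_\alpha$. This is the additional feature of the original construction on which [Br, section 4] relies.

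The ranks $\rho_n$ already occur in [Br], and continuous reading is formulated with well-founded trees in, for example, [SZ]. Cutting a tree of descending sequences down to a finite one by a dominating real occurs in an argument of Hjorth, reproduced in [Ro, section 2]. Our coding is also akin to the proofs that the compact subsets of $\mathbb Q$ [Fr] and the well-founded trees [Ha] have cofinality $\mathfrak d$ under inclusion.

## 4. Finale — one Miller real

**4.1. Theorem.** *If $V\models$ "$\mathfrak c=\kappa$ and $MA(\sigma\text{-centered})$", then $V^{\mathbb{MI}}$ satisfies the same statement.*

*Proof.* We work in $V$ and begin with a familiar consequence of the axiom.

**4.2. Lemma.** *Let $I$ be countable and $\lambda<\kappa$. For $i\in I$, let $Y_i$ be a nonempty countable set with subsets $X_{\alpha,i}$ $(\alpha<\lambda)$, any finitely many of which have a common point. Then there is $y\in\prod_iY_i$ such that, for each $\alpha$, $y(i)\in X_{\alpha,i}$ for almost all $i$.*

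*Proof.* Consider pairs $(u,\Gamma)$, where $u$ is a finite partial choice function for the $Y_i$ and $\Gamma\subseteq\lambda$ is finite. An extension enlarges both coordinates, and its value at a new $i$ must lie in $X_{\alpha,i}$ for all $\alpha\in\Gamma$. This order is $\sigma$-centered. A filter meeting the dense sets "$i\in dom(u)$" and "$\alpha\in\Gamma$" yields $y$. $\square$

For a Miller tree $T$ and $\sigma\in split(T)$, the *cones of $T$ at $\sigma$* are the trees $T_{\sigma^\frown n}$ with $\sigma^\frown n\in T$.

We shall construct trees as follows. Suppose each $\sigma$ in a set $Q\subseteq\omega^{<\omega}$ is given infinitely many *children* in $Q$, which properly extend $\sigma$ and differ pairwise at position $lh(\sigma)$. Then any $\rho\in Q$ and its descendants are exactly the splitting nodes of the Miller tree formed by their initial segments. We call it the tree *grown from* $\rho$. Each of its branches passes through infinitely many descendants of $\rho$.

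Call $U\subseteq\omega^{<\omega}$ *crowded* if, for all $\sigma\in U$ and $k\in\omega$, some proper extension $\tau\in U$ of $\sigma$ has $\tau(lh(\sigma))\ge k$. The empty set is crowded, and so is $split(T)$ for $T\in\mathbb{MI}$. A family of sets of nodes is *coherent* if all its finite intersections are crowded.

**4.3. Lemma.** *Let $\mathcal F$ be coherent, $|\mathcal F|<\kappa$, and $\rho\in\omega^{<\omega}$. There is $S\in\mathbb{MI}$ with $\rho\in split(S)$ such that:*

*(i) if $U\in\mathcal F$ and $\sigma\in U\cap split(S)$, then $split(K)\subseteq U$ for almost all cones $K$ of $S$ at $\sigma$;*

*(ii) $\mathcal F\cup\{split(S')\}$ is coherent for every $S'\le S$.*

*Proof.* Let $Y_{\sigma,k}$ be the set of proper extensions $\tau$ of $\sigma$ with $\tau(lh(\sigma))\ge k$. For $U\in\mathcal F$, let $X_{U,(\sigma,k)}$ be $Y_{\sigma,k}\cap U$ if $\sigma\in U$, and $Y_{\sigma,k}$ otherwise. By coherence, 4.2 applies and gives $y$. As children of $\sigma$, take infinitely many of the $y(\sigma,k)$ which differ pairwise at $lh(\sigma)$. Let $S$ be grown from $\rho$.

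For $U\in\mathcal F$, only finitely many nodes outside $U$ are children of nodes in $U$. If $\sigma\in U$ and a cone $K$ at $\sigma$ has a splitting node outside $U$, then, following the line of descent from $\sigma$, we find one of these finitely many nodes in $split(K)$. Distinct cones at $\sigma$ share no splitting node, so (i) holds.

For (ii), let $U$ be a finite intersection of members of $\mathcal F$, and let $\sigma\in U\cap split(S')$. The tree $S'$ has infinitely many cones at $\sigma$. By (i), almost all of them have all their splitting nodes in $U\cap split(S')$. So this set is crowded. $\square$

**4.4. Lemma.** *Let $T\in\mathbb{MI}$, and let $D_\alpha\subseteq\mathbb{MI}$ be open dense for $\alpha<\lambda$, where $\lambda<\kappa$. There is $S\le T$ such that, for all $\alpha$ and all $\sigma\in split(S)$, almost all cones of $S$ at $\sigma$ lie in $D_\alpha$.*

*Proof.* Start with the coherent family $\{split(T)\}$ and run through all pairs $(\alpha,\rho)\in\lambda\times\omega^{<\omega}$, taking unions at limits. At step $(\alpha,\rho)$, apply 4.3 to the current family and $\rho$. Shrink each cone at $\rho$ of the resulting tree to a member of $D_\alpha$, and let $S^{\alpha,\rho}$ be the union of the shrunken cones. Add $split(S^{\alpha,\rho})$, which contains $\rho$, to the family. Coherence is kept by 4.3 (ii).

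Apply 4.3 once more, to the final family and some $\rho\in split(T)$, obtaining $S^*$. If $\sigma\in split(S^*)$, then by (i) almost every cone of $S^*$ at $\sigma$ is contained in a cone of $S^{\alpha,\sigma}$ at $\sigma$, and hence lies in $D_\alpha$. Likewise, almost every cone of $S^*$ at $\rho$ is contained in $T$. Let $S$ be one of these. $\square$

Now let $\lambda<\kappa$, and let $T$ force that the sets $\breve A_\alpha\subseteq\omega$ $(\alpha<\lambda)$ have infinite finite intersections. For finite $\Gamma\subseteq\lambda$ and $k\in\omega$, consider the conditions which are incompatible with $T$ or force some particular $n\ge k$ into $\bigcap_{\alpha\in\Gamma}\breve A_\alpha$. They form an open dense set $D_{\Gamma,k}$. Take $S\le T$ as in 4.4 for these sets. For $\sigma\in S$, put
$$Y_\sigma=\{(\tau,n):\sigma\subseteq\tau\in split(S),\ n\ge lh(\sigma)\},$$
$$X_{\alpha,\sigma}=\{(\tau,n)\in Y_\sigma:S_\tau\Vdash n\in\breve A_\alpha\}.$$
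Some cone of $S$ at a splitting node extending $\sigma$ lies in $D_{\Gamma,lh(\sigma)}$, so $\bigcap_{\alpha\in\Gamma}X_{\alpha,\sigma}\ne\emptyset$. Let $(\tau_\sigma,n_\sigma)\in Y_\sigma$ be chosen by 4.2. Give each $\rho\in split(S)$ the children $\tau_{\rho^\frown j}$, for $\rho^\frown j\in S$, and grow $S'\le S$ from any splitting node.

Let $m$ be the Miller real of a generic filter containing $S'$, and put
$$A=\{n_\sigma:\sigma\in S,\ \tau_\sigma\subseteq m\}.$$
Since $m\in[S']$, we have $\tau_\sigma\subseteq m$ for arbitrarily long $\sigma$, so $A$ is infinite. If $\tau_\sigma\subseteq m$, then $S_{\tau_\sigma}$ is in the generic filter. Hence, for each $\alpha$, we have $n_\sigma\in A_\alpha$ for almost all such $\sigma$. Thus $A$ is a pseudointersection of the $A_\alpha$. By density, $\mathbb{MI}$ forces that $\mathfrak p$ is at least the ordinal $\kappa$.

It remains to count reals. In 4.4, the cones of $S$ which lie in $D_\alpha$ form a countable set. This set is predense below $S$, because any $S'\le S$ has infinitely many cones at each of its splitting nodes. Applying this to the dense sets deciding the digits of a real, we see that every real of the extension has a name built from countably many conditions and integers. There are $\kappa^\omega=\kappa$ such names.

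So $\kappa\le\mathfrak p\le\mathfrak c\le|\kappa|$ in the extension. Therefore $\kappa$ remains a cardinal and $\mathfrak p=\mathfrak c=\kappa$. Bell's theorem gives $MA(\sigma\text{-centered})$. $\square$

The idea behind 4.3 and 4.4, to treat all stems at once and diagonalize by Martin's axiom, is due to Judah, Miller and Shelah [JMS] and to Goldstern, Johnson and Spinas [GJS]. Coherent families take the place of their decreasing sequences of systems of trees.

## References

[Be] M. G. Bell, *On the combinatorial principle $P(\mathfrak c)$*, Fundamenta Mathematicae, vol. 114 (1981), pp. 149–157.

[Br] J. Brendle, *Combinatorial properties of classical forcing notions*, Annals of Pure and Applied Logic, vol. 73 (1995), pp. 143–170. Numbering as in arXiv:math/9309205.

[BJS] J. Brendle, H. Judah and S. Shelah, *Combinatorial properties of Hechler forcing*, Annals of Pure and Applied Logic, vol. 58 (1992), pp. 185–199.

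[BL] J. Brendle and B. Löwe, *Eventually different functions and inaccessible cardinals*, Journal of the Mathematical Society of Japan, vol. 63 (2011), pp. 137–151.

[Fr] D. H. Fremlin, *Families of compact sets and Tukey's ordering*, Atti del Seminario Matematico e Fisico dell'Università di Modena, vol. 39 (1991), pp. 29–50.

[GJS] M. Goldstern, M. Johnson and O. Spinas, *Towers on trees*, Proceedings of the American Mathematical Society, vol. 122 (1994), pp. 557–564.

[GMS] M. Goldstern, D. A. Mejía and S. Shelah, *The left side of Cichoń's diagram*, arXiv:1504.04192.

[Ha] D. Hathaway, *Generalized domination*, Ph.D. thesis, University of Michigan, 2015.

[Hr] M. Hrušák, *Another $\diamondsuit$-like principle*, Fundamenta Mathematicae, vol. 167 (2001), pp. 277–289.

[JMS] H. Judah, A. Miller and S. Shelah, *Sacks forcing, Laver forcing, and Martin's axiom*, Archive for Mathematical Logic, vol. 31 (1992), pp. 145–162.

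[Ła] G. Łabędzki, *A topology generated by eventually different functions*, Acta Universitatis Carolinae, Mathematica et Physica, vol. 37, no. 2 (1996), pp. 37–53.

[Mi] A. Miller, *Some properties of measure and category*, Transactions of the American Mathematical Society, vol. 266 (1981), pp. 93–114.

[Ro] C. Robinson, *Dominating reals and ordinal theories*, arXiv:2608.28871.

[SZ] S. Shelah and J. Zapletal, *Games with creatures*, arXiv:math/0212042.
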